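\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsopn}
\usepackage{amssymb}
\usepackage{stmaryrd}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}

{\theoremstyle{definition}
\newtheorem{Rk}[Lem]{Remark}
\newtheorem{Def}[Lem]{Definition}}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}

\newcommand{\zig}{\addtocounter{Lem}{1}\tag{\theLem}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ev}{E^{\vee}}
\newcommand{\cg}[1]{\llbracket #1 \rrbracket}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\adic}{\mathrm{adic}}
\newcommand{\nat}{\mathrm{nat}}

\def\:{\colon}

\begin{document}

\title[The $K(n)$-local Adams $E_2$-term of an arbitrary spectrum]
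{The $K(n)$-local $E_n$-Adams $E_2$-term of an arbitrary spectrum is
continuous cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P42, 55T15, 55Q51}

\begin{abstract}
Fix a prime $p$ and a height $n \geq 1$. We prove that, for every spectrum
$X$, the $E_2$-term of the $K(n)$-local $E_n$-Adams spectral sequence is the
continuous cohomology of the extended Morava stabilizer group $G_n$ with
coefficients in $\pi_\ast(L_{K(n)}(E_n \wedge X))$, equipped with a canonical
Hausdorff topology. It is also an Ext group over the Iwasawa algebra of $G_n$.
This removes all hypotheses on $X$ from results of Devinatz--Hopkins and
Barthel--Heard. We show that the same statement for the $\m$-adic topology is
true when $n=1$ and false for every $n \geq 2$, where the action of $G_n$ need
not even be $\m$-adically continuous. We also prove that the descent spectral
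sequence of Davis and Lawson converges strongly, with a horizontal vanishing
line that is independent of $X$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a height $n \geq 1$. We write $K(n)$ for Morava
$K$-theory and $E_n$ for the Lubin-Tate spectrum, so that
\[\pi_\ast(E_n) = A[u^{\pm 1}], \qquad
A = W(\F_{p^n})\cg{u_1, \dots, u_{n-1}}, \qquad |u| = -2.\]
The maximal ideal of $A$ is denoted by $\m$, and
$G_n = S_n \rtimes \mathrm{Gal}(\F_{p^n}/\F_p)$ is the extended Morava
stabilizer group. The ring $[E_n,E_n]$ of stable operations of degree zero is
the completed twisted group ring $R = A\cg{G_n}$ (see \cite{hovey-operations}),
a profinite ring that contains the Iwasawa algebra $\Z_p\cg{G_n}$.

For any spectrum $X$, the ring $R$ acts on each degree
\[\Ev_t(X) = \pi_t(L_{K(n)}(E_n \wedge X))\]
of the Morava module of $X$. Every $R$-module $M$ has a finest linear topology
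for which the action of $R$ is continuous: a submodule $L$ is open when each
element of $M/L$ generates a finite submodule. We call this the
\emph{local topology}. It is the $\m$-adic topology if $M$ is finitely
generated over $A$, and the discrete topology if $M$ is an $\m$-power torsion
discrete $G_n$-module (Remark \ref{agrees}). Our main result is the following.

\begin{Thm}\label{main}
For every spectrum $X$, the local topology makes $\Ev_t(X)$ a Hausdorff
topological $G_n$-module, and the strongly convergent $K(n)$-local
$E_n$-Adams spectral sequence of $X$ has the form
\[E_2^{s,t} \cong H^s_c(G_n; \Ev_t(X)) \cong
\Ext^s_{\Z_p\cg{G_n}}(\Z_p, \Ev_t(X)) \Longrightarrow
\pi_{t-s}(L_{K(n)}(X)).\]
More generally, let $K$ be a closed subgroup of $G_n$, let $X$ and $Z$ be any
spectra, and give $M = \pi_t F(Z, L_{K(n)}(E_n \wedge X))$ the local topology.
Then the $K(n)$-local $E_n$-Adams spectral sequence for
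$\pi_\ast F(Z, L_{K(n)}(E_n^{hK} \wedge X))$ has
\[E_2^{s,t} \cong H^s_c(K; M) \cong \Ext^s_{\Z_p\cg{K}}(\Z_p, M),\]
naturally in $X$ and $Z$.
\end{Thm}

Here $H^\ast_c$ is the cohomology of continuous cochains, $\Ext$ is taken in
the category of all modules over the abstract ring $\Z_p\cg{K}$, and
$E_n^{hK}$ is the spectrum of Devinatz and Hopkins \cite{devinatz-hopkins}.

Davis and Lawson \cite{davis-lawson} pointed out that the Adams $E_2$-term of
a general spectrum was not known to be a continuous cohomology group of any
kind. In \cite[Theorem 1.1]{davis-lawson} they constructed a substitute, the
conditionally convergent spectral sequence
\begin{equation}\label{DL}\zig
H^s_c(G_n; \pi_t(\mathcal{C}(X))) \Longrightarrow \pi_{t-s}(L_{K(n)}(X)),
\end{equation}
where $\mathcal{C}(X)$ is the discrete $G_n$-spectrum
$\colim_{N \vartriangleleft_o G_n} (L_{K(n)}(E_n \wedge X))^{hN}$.
Theorem \ref{main} has the same generality and the same abutment. Its
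convergence is strong, and its coefficients are the Morava module itself, so
no homotopy fixed point spectra have to be computed beforehand.

The closest earlier results on the Adams $E_2$-term are these:
\begin{itemize}
\item[(a)] it was identified with continuous cohomology for finite $X$ and
under a torsion hypothesis in
\cite[Theorem 2, Proposition 6.7]{devinatz-hopkins}, and in further cases in
\cite[Proposition 7.4]{hms} and \cite[Theorem 5.1]{lawson-naumann};
\item[(b)] Barthel and Heard \cite{barthel-heard} asked whether it is an Ext
group, and in what generality it is continuous cohomology, and they settled
both points when $\Ev_\ast(X)$ is finitely generated, pro-free, or killed by a
power of $\m$;
\item[(c)] Li and Zhang \cite{li-zhang} obtained continuous cohomology for
descendable profinite Galois extensions, under a Mittag-Leffler hypothesis; and
\item[(d)] Mor \cite{mor} described it for all $X$ as the cohomology of a
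sheaf on the pro-\'etale site of $G_n$, and identified this with continuous
group cohomology for suitable $X$.
\end{itemize}
Theorem \ref{main} answers both questions in (b) for all $X$.

It is natural to ask whether the more familiar $\m$-adic topology can be used
in Theorem \ref{main}, and our next result decides this at every height. Write
$M^\adic$ for $M$ with its $\m$-adic topology. We define $H^\ast_c$ by
homogeneous cochains, that is, by continuous equivariant maps
$G_n^{s+1} \to M^\adic$, so that it makes sense whether or not the action is
continuous.

\begin{Thm}\label{adic}
Let $E_2^{s,t}(X)$ be the $E_2$-term of the $K(n)$-local $E_n$-Adams spectral
sequence of $X$.
\begin{itemize}
\item[(i)] Fix $t$. If $\Ev_t(X)^\adic$ is Hausdorff and $G_n$ acts
continuously on it, then $E_2^{s,t}(X) \cong H^s_c(G_n; \Ev_t(X)^\adic)$ for
all $s$.
\item[(ii)] If $n=1$, then for all $X$ and $t$ the action is continuous and
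the isomorphism in \textup{(i)} holds, with no Hausdorff hypothesis.
\item[(iii)] If $n \geq 2$, then there is a spectrum $X$ such that $\Ev_1(X)$
is a pro-free $A$-module, the action of $G_n$ on $\Ev_1(X)^\adic$ is not
continuous, and
\[E_2^{1,1}(X) \neq 0 = H^1_c(G_n; \Ev_1(X)^\adic).\]
\end{itemize}
\end{Thm}

Thus a change of topology in Theorem \ref{main} cannot be avoided. The
$\m$-adic continuity of the action is sometimes stated for all $X$ (for
example in \cite[Remark 2.1.1]{bgh}, where this generality is not needed), and
part (iii) shows that it requires a hypothesis.

There is a third topology on $\Ev_t(X)$, the \emph{natural topology}, defined
by a tower of generalized Moore spectra. In Theorem \ref{natural} we show that
it gives the $E_2$-term whenever it is Hausdorff, and that it does so for all
$X$ if and only if the homology of the \emph{abstract} group $G_n$ with
coefficients in $\F_p\cg{G_n}$ vanishes in positive degrees. We have not been
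able to decide this group-theoretic condition for $n \geq 2$; see Remark
\ref{prasad}.

Our last result strengthens the convergence of (\ref{DL}) itself.

\begin{Thm}\label{strong}
There is an integer $m$, depending only on $n$ and $p$, such that for every
spectrum $X$, spectral sequence \textup{(\ref{DL})} has $E_{m+1}^{s,t} = 0$
for all $s \geq m$ and all $t$. It converges strongly, and the resulting
filtration of $\pi_\ast(L_{K(n)}(X))$ has $F^m = 0$.
\end{Thm}

The usual obstacle to Theorem \ref{main} is the lack of a K\"unneth formula
for $\Ev_\ast(E_n \wedge X)$ (see \cite[Section 1]{barthel-heard}), and we
make no attempt to compute the $E_1$-term. Instead we show that the Adams
resolution of the sphere, as a cochain complex in the homotopy category, is
chain homotopy equivalent to a complex of \emph{finite} wedges of copies of
$E_n$. Such an equivalence survives every additive functor. The finiteness
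comes from Lazard \cite{lazard}, and the method of realizing algebraic
resolutions by spectra is that of Goerss, Henn, Mahowald and Rezk \cite{ghmr}
and of Henn \cite{henn}; when $p-1$ does not divide $n$, Henn constructed a
finite $E_n$-resolution of $L_{K(n)}(S^0)$ by summands of such wedges. The
local topology is modelled on the local $\m$-adic topology that Barthel and
Pstr\k{a}gowski \cite{barthel-pstragowski} place on uncompleted
$E_n$-homology, with the ring $R$ in place of $A$.

Section \ref{sec:algebra} contains the algebra that we need, and Theorems
\ref{main}, \ref{adic} and \ref{strong} are proved in Sections \ref{sec:main},
\ref{sec:adic} and \ref{sec:strong}. As for notation, modules are left
modules, $\Map_c$ and $\Hom^c$ denote continuous maps and continuous
homomorphisms, and a pro-free module is the $\m$-adic completion of a free
one. From Section \ref{sec:main} on, we write $E = E_n$ and $G = G_n$.

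\section{Ext groups over an Iwasawa algebra as continuous cohomology}
\label{sec:algebra}

In this section, $R$ is any profinite ring that is left Noetherian as an
abstract ring. Every submodule of $R^b$ is finitely generated, hence compact,
hence closed. Therefore each finitely generated $R$-module has a canonical
profinite topology, in which all submodules are closed and the submodules of
finite index form a basis of neighborhoods of zero.

\begin{Def}
An $R$-module is \emph{discrete} if each of its elements generates a finite
submodule or, equivalently, has open annihilator. For any $R$-module $M$, the
submodules $L$ with $M/L$ discrete are a basis of neighborhoods of zero for a
group topology, the \emph{local topology}. We write $M^\loc$ for $M$ with this
topology.
\end{Def}

Every $R$-linear map is continuous for the local topologies, and the local
topology of a finitely generated module is its profinite topology. The action
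$R \times M^\loc \to M^\loc$ is continuous: if $L$ is an open submodule and
$J$ is the annihilator of the class of $x$ in $M/L$, then
$(r+J)(x+L) \subset rx + L$.

\begin{Lem}\label{topology}
Let $M$ be an $R$-module.
\begin{itemize}
\item[(a)] The topology that $M^\loc$ induces on a submodule $P$ is the local
topology of $P$. More precisely, every open submodule $L_0$ of $P^\loc$ equals
$L \cap P$ for some open submodule $L$ of $M^\loc$.
\item[(b)] $M^\loc$ is Hausdorff.
\item[(c)] Every compact subset of $M^\loc$ lies in a finitely generated
submodule.
\end{itemize}
\end{Lem}

\begin{proof}
(a) By Zorn's lemma, choose a submodule $L \subset M$ that is maximal subject
to $L \cap P = L_0$. Then every nonzero submodule of $M/L$ has nonzero
intersection with $P/L_0$. Let $Q \subset M/L$ be finitely generated. The
module $Q \cap (P/L_0)$ is finitely generated and discrete, so it is finite.
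Since $Q$ is profinite, some submodule $Q' \subset Q$ of finite index meets
this finite module in zero. It follows that $Q' = 0$, so $Q$ is finite. Hence
$L$ is open.

(b) Apply (a) to the cyclic submodules, which are profinite.

(c) Suppose that a compact set lies in no finitely generated submodule. Then
it contains elements $x_1, x_2, \dots$ with $x_i \notin P_{i-1}$, where
$P_i = Rx_1 + \dots + Rx_i$ and $P_0 = 0$. Starting from $L_0 = 0$, we
construct open submodules $L_i \subset P_i$ with
\[L_i \cap P_{i-1} = L_{i-1}, \qquad x_i \notin P_{i-1} + L_i.\]
By (a), there is an open submodule $L' \subset P_i$ with
$L' \cap P_{i-1} = L_{i-1}$. Since $P_i/P_{i-1}$ is profinite, there is an
open submodule $L'' \subset P_i$ that contains $P_{i-1}$ and not $x_i$. Then
$L_i = L' \cap L''$ has both properties.

The quotient of $\bigcup_i P_i$ by $\bigcup_i L_i$ is the union of the finite
modules $P_i/L_i$, so it is discrete. By (a), there is an open submodule $L$
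of $M$ with $L \cap P_i = L_i$ for all $i$. The $x_i$ then lie in distinct
cosets of $L$, which contradicts compactness.
\end{proof}

Now let $K$ be a compact $p$-adic Lie group and set $\Lambda_K = \Z_p\cg{K}$.
This ring is Noetherian \cite[V.2.2.4]{lazard}, so the trivial module $\Z_p$
has a resolution $P_\bullet$, possibly of infinite length, by finitely
generated free $\Lambda_K$-modules.

Let $\mathcal{P}_K$ be the additive category of profinite $\Lambda_K$-modules
that are isomorphic to products of copies of $\Lambda_K$, with continuous
linear maps. Its objects are projective among profinite $\Lambda_K$-modules.
It contains $\Z_p\cg{K \times S}$ for each profinite set $S$, because
$\Z_p\cg{S}$ is a product of copies of $\Z_p$. In particular, the completed
bar resolution $\Z_p\cg{K^{\bullet+1}}$ of $\Z_p$ lies in $\mathcal{P}_K$.
(See \cite[Chapters 5 and 6]{ribes-zalesskii} for these standard facts.)

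If $T$ is an additive contravariant functor from $\mathcal{P}_K$ to abelian
groups, then $T(\Lambda_K)$ is a $\Lambda_K$-module: $\lambda$ acts by
$T(\rho_\lambda)$, where $\rho_\lambda$ is right multiplication by $\lambda$.

\begin{Lem}\label{key}
For every such $T$, and every resolution $B_\bullet$ of $\Z_p$ by objects of
$\mathcal{P}_K$, there is an isomorphism
\[H^s(T(B_\bullet)) \cong \Ext^s_{\Lambda_K}(\Z_p, T(\Lambda_K))\]
that is natural in $T$.
\end{Lem}

\begin{proof}
Both $B_\bullet$ and $P_\bullet$ are projective resolutions of $\Z_p$ in
profinite $\Lambda_K$-modules, so they are chain homotopy equivalent in
$\mathcal{P}_K$. As $T$ is additive, $T(B_\bullet)$ and $T(P_\bullet)$ are
chain homotopy equivalent. For $x \in P$, let $\hat{x} \: \Lambda_K \to P$
send $\lambda$ to $\lambda x$. The natural map
\[T(P) \to \Hom_{\Lambda_K}(P, T(\Lambda_K)), \qquad
y \mapsto (x \mapsto T(\hat{x})(y)),\]
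is an isomorphism for $P = \Lambda_K$, and so for every finitely generated
free $P$. Thus
$T(P_\bullet) \cong \Hom_{\Lambda_K}(P_\bullet, T(\Lambda_K))$.
\end{proof}

Recall that $H^\ast_c(K;M)$ is the cohomology of the complex
$\Map_c(K^{\bullet+1}, M)^K$ of continuous equivariant maps. Case (a) of the
next result is classical (see \cite[Chapter V]{lazard} and
\cite{symonds-weigel}).

\begin{Thm}\label{comparison}
Let $\Lambda_K \to R$ be a continuous ring homomorphism. Let $M$ be either
\begin{itemize}
\item[(a)] an inverse limit of discrete $R$-modules, with the limit topology,
or
\item[(b)] an arbitrary $R$-module, with the local topology.
\end{itemize}
Then $H^s_c(K;M) \cong \Ext^s_{\Lambda_K}(\Z_p, M)$, naturally with respect to
continuous $R$-linear maps. In particular, in case \textup{(a)} the identity
map $M^\loc \to M$ induces an isomorphism on $H^\ast_c(K;-)$.
\end{Thm}

\begin{proof}
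The functor $T = \Hom^c_{\Lambda_K}(-,M)$ has $T(\Lambda_K) = M$. By Lemma
\ref{key}, it is enough to show that restriction
\begin{equation}\label{restriction}\zig
\Hom^c_{\Lambda_K}(\Z_p\cg{K^{s+1}}, M) \to \Map_c(K^{s+1}, M)^K
\end{equation}
is bijective. If $M$ is discrete, a continuous map $K^{s+1} \to M$ factors
through a finite quotient of $K^{s+1}$ and takes values in a finite submodule.
So it has a unique continuous $\Z_p$-linear extension. If the map is
equivariant, then the extension is $\Lambda_K$-linear, as $\Z_p[K]$ is dense
in $\Lambda_K$. Case (a) follows, because both sides of (\ref{restriction})
commute with inverse limits in $M$.

In case (b), Lemma \ref{topology} shows that each side of (\ref{restriction})
is the union of its values on the finitely generated submodules of $M$, taken
with their profinite topologies. These submodules fall under case (a).
\end{proof}

\begin{Rk}\label{exact}
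The functor $M \mapsto \Map_c(K^{s+1}, M^\loc)^K$ is exact on $R$-modules. It
is left exact by Lemma \ref{topology}(a). Given a surjection $M \to M''$, a
cochain with values in $M''$ lands in the image of a finitely generated
submodule of $M$, by Lemma \ref{topology}(c). It lifts to that submodule, by
(\ref{restriction}) and the projectivity of $\Z_p\cg{K^{s+1}}$.
\end{Rk}

\section{The proof of Theorem \ref{main}}\label{sec:main}

From now on,
\[R = A\cg{G} = \lim_{j,N} \,(A/\m^j)[G/N],\]
where $N$ runs over the open normal subgroups of $G$ that act trivially on
$A/\m^j$, and the group rings are twisted by the rule $ga = g(a)g$. Each
closed subgroup $K$ of $G$ is a compact $p$-adic Lie group, and $\Lambda_K$ is
a closed subring of $R$. The following lemma allows us to apply Section
\ref{sec:algebra}. For results of this kind, see Lee and Pstr\k{a}gowski
\cite[Section 2]{lee-pstragowski}; we include a proof by Lazard's method.

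\begin{Lem}\label{noetherian}
The ring $R$ is left Noetherian.
\end{Lem}

\begin{proof}
Choose an open uniform pro-$p$ subgroup $U \subset S_n$ that acts trivially on
$A/\m^3$ and in which every commutator is a $p^2$-th power. (The group of
$p^k$-th powers in any open uniform subgroup will do, for $k$ large.) Since
$R$ is finitely generated as a left module over $R_U = A\cg{U}$, it suffices
to treat $R_U$, in which $W = W(\F_{p^n})$ is central.

Let $g_1, \dots, g_d$ generate $U$ topologically, and let $J_k \subset R_U$ be
the closed $W$-span of the words of length at least $k$ in the elements
\[p,\ u_1,\ \dots,\ u_{n-1},\ g_1 - 1,\ \dots,\ g_d - 1.\]
Then $J_0 = R_U$ and $J_kJ_l \subset J_{k+l}$. The displayed elements lie in
the nilpotent radical of each finite ring $(A/\m^j)[U/N]$, so
$\bigcap_k J_k = 0$, and $R_U = \lim_k R_U/J_k$ by compactness.

For $w \in U$ we have $w - 1 \in J_1$, so $w^p - 1 \in J_2$ and
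$w^{p^2} - 1 \in J_3$ by the binomial theorem. Hence $g_ig_j - g_jg_i \in J_3$.
Also $g_ia - ag_i = (g_i(a) - a)g_i \in J_3$ for $a \in A$. So the associated
graded ring is a quotient of a commutative polynomial ring over $\F_{p^n}$ in
$n+d$ variables. A complete filtered ring with left Noetherian associated
graded ring is left Noetherian.
\end{proof}

We use two known facts about $E$. The first is that the homotopy groups of a
$K(n)$-local $E$-module are $L$-complete, and that
\begin{equation}\label{flat}\zig
\pi_\ast(L_{K(n)}(Y)) \cong \pi_\ast(Y)^\wedge_\m
\quad \text{for each $E$-module $Y$ with $\pi_\ast(Y)$ flat}
\end{equation}
(\cite[Theorem 2.3]{hovey-colimits}, \cite[Appendix A]{hovey-strickland}). For
a set $I$, write $E^{(I)} = L_{K(n)}(\bigvee_I E)$. By (\ref{flat}), a
$K(n)$-local $E$-module with even pro-free homotopy groups is equivalent to
some $E^{(I)}$. It follows that, for spectra with even pro-free Morava modules,
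$\Ev_0$ takes smash products to completed tensor products.

The second fact is that, for each closed subgroup $K$,
\begin{equation}\label{DH}\zig
\Ev_\ast(E) \cong \Map_c(G, \pi_\ast(E)), \qquad
\Ev_\ast(E^{hK}) \cong \Map_c(G/K, \pi_\ast(E))
\end{equation}
(\cite[Theorem 2, Proposition 6.3]{devinatz-hopkins}; see also
\cite[Section 2]{ghmr}). The first isomorphism sends $x$ to
$g \mapsto \mu(1 \wedge g)x$, where $\mu$ is the multiplication of $E$, and
the second is obtained from it by means of $E^{hK} \to E$. Both modules are
pro-free, and $G$ acts on them by $(hf)(g) = h(f(h^{-1}g))$. We put
$C = \Ev_0(E) = \Map_c(G,A)$.

Let $\mathcal{I}$ be the full subcategory of the stable homotopy category on
the spectra equivalent to some $E^{(I)}$, and let $\mathcal{M}$ be the
category of $A$-modules with a semilinear $G$-action. The next lemma is a
variant of a result in \cite[Section 2]{ghmr}.

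\begin{Lem}\label{faithful}
The functor $\Ev_0 \: \mathcal{I} \to \mathcal{M}$ is fully faithful.
\end{Lem}

\begin{proof}
Let $Y' \in \mathcal{I}$ and $Y = E^{(I)}$. By (\ref{flat}) and (\ref{DH}),
$\Ev_0(Y) = (\bigoplus_I C)^\wedge_\m$, and the map
$\epsilon \: \Ev_0(Y) \to \pi_0(Y)$ given by the $E$-module structure is
evaluation at the identity of $G$ in each coordinate. Consider
\[[Y',Y] \xrightarrow{\,\Ev_0\,} \Hom_{\mathcal{M}}(\Ev_0(Y'), \Ev_0(Y))
\xrightarrow{\,\epsilon_\ast\,} \Hom_A(\Ev_0(Y'), \pi_0(Y)).\]
The first group is the group of homotopy classes of $E$-module maps from
$L_{K(n)}(E \wedge Y')$ to $Y$, and the composite is the effect on $\pi_0$.
Since $\Ev_\ast(Y')$ is even and pro-free, $L_{K(n)}(E \wedge Y')$ is
equivalent to some $E^{(J)}$. Both ends are then $\prod_J \pi_0(Y)$, and the
composite is bijective. The map $\epsilon_\ast$ is injective, because an
equivariant map $\theta$ satisfies
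$\theta(x)(g) = g(\epsilon\theta(g^{-1}x))$ in each coordinate. So both maps
are bijective.
\end{proof}

In particular, $[E,E] \cong \mathrm{End}_{\mathcal{M}}(C) \cong \Hom_A(C,A)
\cong R$. This is the identification used in the introduction. Under it, $R$
acts continuously on $C$, through the \emph{second} factor of $E \wedge E$, by
\begin{equation}\label{right}\zig
(ag \ast f)(h) = h(a)f(hg), \qquad a \in A, \ \ g,h \in G.
\end{equation}

Fix a closed subgroup $K$, and let
\[Y^\bullet = L_{K(n)}(E^{\wedge(\bullet+1)} \wedge E^{hK})\]
be the canonical cosimplicial resolution of $E^{hK}$. We regard it as a
cochain complex in the homotopy category, using the alternating sums of the
coface maps. Since $G \to K \backslash G$ has a continuous section, the
$K$-space $G^{s+1}$ has the form $K \times S$. Hence $\Z_p\cg{G^{\bullet+1}}$
is a resolution of $\Z_p$ by objects of $\mathcal{P}_K$.

\begin{Prop}\label{realize}
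There is an additive contravariant functor
$\Phi \: \mathcal{P}_K \to \mathcal{I}$ such that
\begin{itemize}
\item[(a)] $\Phi(\Lambda_K) = E$, and $\Phi(\rho_\lambda)$ is the operation
$\lambda \in R = [E,E]$; and
\item[(b)] the cochain complexes $\Phi(\Z_p\cg{G^{\bullet+1}})$ and
$Y^\bullet$ are isomorphic.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\Lambda_K$ act on $C$ by (\ref{right}), and set
$\Psi(P) = \Hom^c_{\Lambda_K}(P, C)$. As $\Lambda_K$ acts through morphisms of
$\mathcal{M}$, this is an additive contravariant functor
$\mathcal{P}_K \to \mathcal{M}$. Each $C/\m^jC$ is a discrete
$\Lambda_K$-module, so
\[\Psi\bigl(\textstyle\prod_I \Lambda_K\bigr) =
\lim_j \bigoplus_I C/\m^jC = \Ev_0(E^{(I)}).\]
Thus $\Psi$ takes values in the essential image of the functor of Lemma
\ref{faithful}, and there is an additive functor $\Phi$ with
$\Ev_0 \circ \Phi \cong \Psi$. We have $\Psi(\Lambda_K) = C$ and
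$\Psi(\rho_\lambda) = \lambda \ast (-)$, which gives (a).

The spectrum $Y^s$ is a $K(n)$-local $E$-module whose homotopy groups
$\Ev_\ast(E^{\wedge s} \wedge E^{hK})$ are even and pro-free, so
$Y^s \in \mathcal{I}$. By (\ref{DH}),
\[\Ev_0(Y^s) \cong \Map_c(G^{s+1} \times G/K, A),\]
where $G$ acts on $A$ and diagonally on $G^{s+1} \times G/K$. The unit
$S^0 \to E$ induces the inclusion of the constant functions in $C$, so the
$i$th coface map is induced by omitting the $i$th coordinate of $G^{s+1}$. On
the other hand, (\ref{restriction}) gives
$\Psi(\Z_p\cg{G^{s+1}}) = \Map_c(G^{s+1}, C)^K$. The formula
\[F(g_0, \dots, g_s)(g) = f(gg_0, \dots, gg_s, gK)\]
defines an isomorphism $f \mapsto F$ from the first module to the second; its
inverse is given by $f(g_0, \dots, g_s, gK) = F(g^{-1}g_0, \dots,
g^{-1}g_s)(g)$. This isomorphism is $A$-linear and $G$-equivariant, and it
commutes with the coface maps. Now (b) follows from Lemma \ref{faithful}.
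\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M = \pi_tF(Z, L_{K(n)}(E \wedge X))$. By Lemmas \ref{noetherian} and
\ref{topology}, $M^\loc$ is a Hausdorff topological $R$-module, and so a
Hausdorff topological $G$-module. The Adams spectral sequence in the theorem
converges strongly, and its term $E_2^{s,t}$ is the $s$th cohomology group of
the complex $\pi_tF(Z, L_{K(n)}(Y^\bullet \wedge X))$
\cite[Appendix A]{devinatz-hopkins}. Define an additive contravariant functor
on $\mathcal{P}_K$ by
\[T(P) = \pi_tF(Z, L_{K(n)}(\Phi(P) \wedge X)).\]
Proposition \ref{realize} shows that $T(\Lambda_K) = M$ as a
$\Lambda_K$-module and that
$E_2^{s,t} \cong H^s(T(\Z_p\cg{G^{\bullet+1}}))$. Lemma \ref{key} and Theorem
\ref{comparison} now give natural isomorphisms
\[E_2^{s,t} \cong \Ext^s_{\Lambda_K}(\Z_p, M) \cong H^s_c(K; M^\loc).\]
The first assertion of the theorem is the case $Z = S^0$ and $K = G$, since
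$E^{hG} \simeq L_{K(n)}(S^0)$ \cite[Theorem 1]{devinatz-hopkins}.
\end{proof}

One consequence is that the familiar vanishing line for the sphere holds for
every spectrum.

\begin{Cor}
If $p-1$ does not divide $n$, then $E_2^{s,t}(X) = 0$ for all $s > n^2$, all
$t$ and all $X$.
\end{Cor}

\begin{proof}
In this case $S_n$ has no element of order $p$, so its cohomological
$p$-dimension is $n^2$ \cite{serre}. Thus $\Z_p$ has a resolution of length
$n^2$ by finitely generated projective $\Lambda_{S_n}$-modules, and
$H^s_c(S_n; \Ev_t(X)^\loc) = 0$ for $s > n^2$. Restriction from $G$ to $S_n$
is injective: if $w \in W(\F_{p^n})$ has trace $1$, then the transfer of
$w \cdot \mathrm{res}(x)$ is $x$.
\end{proof}

\section{The proof of Theorem \ref{adic}}\label{sec:adic}

The right ideal $\m^jR$ is finitely generated, hence closed. Since $G$
preserves $\m^j$, it is a two-sided ideal. So $\m^jM$ is a submodule of any
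$R$-module $M$.

\begin{Lem}\label{discrete}
If an element $x$ of an $R$-module is killed by a power of $\m$ and has open
stabilizer in $G$, then $Rx$ is finite. Hence, if $M$ is an $R$-module and $G$
acts continuously on $M^\adic$, then each $M/\m^jM$ is a discrete $R$-module.
\end{Lem}

\begin{proof}
The $A$-span of the orbit $Gx$ is finite, and it is dense in the profinite
module $Rx$.
\end{proof}

\begin{Rk}\label{agrees}
By Lemma \ref{discrete}, the local topology is discrete on an $R$-module that
is $\m$-power torsion and discrete as a $G$-module. If an $R$-module $M$ is
finitely generated over $A$, then $M^\loc$ is compact Hausdorff and receives a
continuous $A$-linear surjection from some $A^b$, so $M^\loc = M^\adic$.
\end{Rk}

\begin{proof}[Proof of Theorem \ref{adic}\,\textup{(i)}]
The module $M = \Ev_t(X)$ is $L$-complete, so $M \to M^\wedge_\m$ is
surjective \cite[Theorem A.2]{hovey-strickland}. By hypothesis it is
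injective. Thus $M^\adic = \lim_j M/\m^jM$ is an inverse limit of discrete
$R$-modules, by Lemma \ref{discrete}. Now apply Theorems \ref{comparison} and
\ref{main}.
\end{proof}

The counterexample for part (iii) comes from the following construction.

\begin{Lem}\label{example}
Let $n \geq 2$, and let $X_1, X_2, \dots$ be spectra such that each
$V_k = \Ev_\ast(X_k)$ is even and pro-free. Let $\Pi = \prod_k V_k$, formed
degreewise, let $\Pi' \subset \Pi$ consist of the sequences that tend
$\m$-adically to zero, and set $Q = \Pi/\Pi'$. Then $Q$ is pro-free, with
\begin{equation}\label{reduced}\zig
Q/\m^jQ = \textstyle\prod_k (V_k/\m^jV_k) \big/ \bigoplus_k (V_k/\m^jV_k).
\end{equation}
Moreover, there is a spectrum $X$, a wedge of spectra with even Morava
modules, such that $\Ev_{t+1}(X) \cong Q_t$ as $R$-modules for all even $t$.
\end{Lem}

\begin{proof}
The module $\Pi'$ is the completion of $\bigoplus_k V_k$, so it is pro-free.
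Since $A$ is Noetherian, $\Pi$ is flat and complete, hence pro-free, and
$\Pi/\m^j\Pi = \prod_k V_k/\m^jV_k$. This gives (\ref{reduced}). A map of
pro-free modules that is injective modulo $\m$ is a split monomorphism
\cite[Appendix A]{hovey-strickland}, so $Q$ is pro-free.

For each $k$, use the periodicity theorem \cite{hopkins-smith} to choose a map
\[\alpha_k \: S^0/p^k \to \Sigma^{-d_k}S^0/p^k, \qquad d_k = 2(p-1)b_k,\]
that induces multiplication by $v_1^{b_k}$ in $BP$-homology, with
$b_k \geq k$. An $E$-module map $E/p^k \to \Sigma^{-d_k}E/p^k$ is determined
up to homotopy by its effect on $\pi_0$, because the target has $\pi_1 = 0$.
So $E \wedge \alpha_k$ is multiplication by $v_1^{b_k}$. As $n \geq 2$, the
element $v_1$ lies in $\m\pi_\ast(E)$ and acts injectively on $V_k/p^kV_k$. In
particular, the cofiber of $\alpha_k \wedge X_k$ has an even Morava module.
Let $X$ be the wedge of these cofibers, so that there is a cofiber sequence
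\[X' = \bigvee_k S^0/p^k \wedge X_k \longrightarrow
X'' = \bigvee_k \Sigma^{-d_k}S^0/p^k \wedge X_k \longrightarrow X.\]

By (\ref{flat}), the projections identify $\Ev_\ast(\bigvee_k X_k)$ with the
$R$-submodule $\Pi'$ of $\Pi$. Let $\sigma \: \Pi \to \Pi$ be the injective
$R$-linear map $(x_k) \mapsto (p^kx_k)$. Then
$\Ev_\ast(X') = \Pi'/\sigma\Pi'$, and $\Ev_\ast(X'')$ has the same description
with each $V_k$ shifted by $d_k$. Both modules are even. Hence, for $t$ even,
$\Ev_{t+1}(X)$ is the kernel of the map $\Ev_t(X') \to \Ev_t(X'')$, which is
induced by $(x_k) \mapsto (v_1^{b_k}x_k)$.

The class of $(x_k) \in \Pi'$ lies in this kernel exactly when
$v_1^{b_k}x_k = p^ky_k$ for a sequence $(y_k)$ that tends to zero. This forces
$x_k \in p^kV_k$ for all $k$. Conversely, for any $(z_k) \in \Pi$, both
$x_k = p^kz_k$ and $y_k = v_1^{b_k}z_k$ tend to zero. So the kernel is
$\sigma\Pi/\sigma\Pi' \cong Q$.
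\end{proof}

\begin{proof}[Proof of Theorem \ref{adic}\,\textup{(iii)}]
Choose open normal subgroups $U_1 \supset U_2 \supset \cdots$ of $G$,
contained in $S_n$, with trivial intersection. Apply Lemma \ref{example} to
$X_k = E^{hU_k}$. In this proof $V_k$ denotes the degree zero part
$\Map(G/U_k, A)$, and $M = \Ev_1(X) = Q_0$, which is pro-free. Let $A'$ be the
pro-free module $(\prod_k A)/(\bigoplus_k A)^\wedge_\m$. The coordinatewise
action of $G$ on $A'$ is $\m$-adically continuous, since $G$ acts on each
$A/\m^j$ through a finite quotient.

We first find the subgroup $M^c$ of those $x \in M$ for which
$g \mapsto gx$ is a continuous map $G \to M^\adic$. Let $N$ be an open normal
subgroup that acts trivially on $A/\m^j$. Since $N$ is topologically finitely
generated, (\ref{reduced}) shows that the class of a sequence $(x_k)$ in
$M/\m^jM$ is fixed by $N$ if and only if $x_k \in (V_k/\m^jV_k)^N$ for almost
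all $k$. For $k$ large, this last group is $\Map(G/N, A/\m^j)$. Therefore
\[(M/\m^jM)^N = \Map(G/N, A'/\m^jA').\]
Taking the union over $N$ and then the limit over $j$, we obtain
$M^c = \Map_c(G,A')$, with the topology of uniform convergence. If $x_k$ is
the characteristic function of $U_k$, then the class of $(x_k)$ in $M/\m M$ is
fixed by no open subgroup. So the action on $M^\adic$ is not continuous.

A continuous equivariant map $G^{s+1} \to M^\adic$ takes its values in $M^c$.
Evaluation at the identity, $M^c \to A'$, therefore gives an isomorphism of
complexes
\[\Map_c(G^{\bullet+1}, M^\adic)^G \cong \Map_c(G^{\bullet+1}, A').\]
Inserting the identity as first coordinate contracts the complex on the right
onto $A'$. Hence $H^s_c(G; M^\adic) = 0$ for all $s > 0$.

By Theorem \ref{main}, it remains to show that $H(M) \neq 0$, where
$H = \Ext^1_{\Lambda_G}(\Z_p,-)$. The functor $H$ commutes with products and
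with filtered colimits, because each $P_s$ is finitely generated. By
(\ref{reduced}), $M/\m M = \colim_l \prod_{k \geq l} V_k/\m V_k$. So the maps
$\prod_k V_k \to M \to M/\m M$ induce a factorization
\[\textstyle\prod_k H(V_k) \longrightarrow H(M) \longrightarrow
\prod_k H(V_k/\m V_k) \big/ \bigoplus_k H(V_k/\m V_k)\]
of the reduction map. It is therefore enough to show that each map
$H(V_k) \to H(V_k/\m V_k)$ is nonzero. By Remark \ref{agrees}, Theorem
\ref{comparison} and Shapiro's lemma, this is the map
\[H^1_c(U_k; A) \to H^1_c(U_k; \F_{p^n}) = \Hom^c(U_k, \F_{p^n}).\]
The reduced norm sends $U_k$ onto an open subgroup of $\Z_p^\times$, so there
is a continuous surjective homomorphism $U_k \to \Z_p$. Since $\Z_p \subset A$
is fixed by $G$, this homomorphism is a $1$-cocycle with values in $A$, and
its reduction modulo $\m$ is nonzero.
\end{proof}

For part (ii) we must handle topologies that are not Hausdorff, and this
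brings in the abstract group $G^\delta$ underlying $G$. We work at an arbitrary
height. Put $\Lambda = \Lambda_G$ and $\Omega = \F_p\cg{G}$, and consider the
condition
\begin{equation}\label{H}\zig
H_s(G^\delta; \Omega) = \mathrm{Tor}_s^{\Z[G]}(\Omega, \Z) = 0
\quad \text{for all } s > 0.
\end{equation}
Let $Z_\bullet$ be the mapping cone of the composite
\[\Lambda \otimes_{\Z[G]} \Z[G^{\bullet+1}] \longrightarrow
\Z_p\cg{G^{\bullet+1}} \xrightarrow{\,\simeq\,} P_\bullet,\]
whose second map is the equivalence in the proof of Lemma \ref{key}. It is a
bounded below complex of free $\Lambda$-modules.

\begin{Def}
A $\Lambda$-module $D$ is \emph{good} if $\Hom_\Lambda(Z_\bullet, D)$ is
acyclic.
\end{Def}

A retract of a good module is good, and if two terms of a short exact sequence
are good, then so is the third. By (\ref{restriction}), an $R$-module $D$ is
good exactly when the inclusion of continuous cochains in all cochains induces
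an isomorphism $H^\ast_c(G; D^\loc) \cong H^\ast(G^\delta; D)$.

Let $\Omega^\ast = \Map_c(G,\F_p)$ be the Pontryagin dual of $\Omega$. If $P$
is a finitely generated $\Omega$-module, then $\Hom_\Omega(P, \Omega^\ast)$ is
the Pontryagin dual of $P$. Since $\Omega$ is Noetherian, Baer's criterion
shows that $\Omega^\ast$ is injective among all $\Omega$-modules, and it
follows that every nonzero $\Omega$-module has a nonzero map to $\Omega^\ast$.

\begin{Lem}\label{good}
If \textup{(\ref{H})} holds, then every $\Lambda$-module that is
Ext-$p$-complete as an abelian group is good. If $\Omega^\ast$ is good, then
\textup{(\ref{H})} holds. If $n=1$, then \textup{(\ref{H})} holds.
\end{Lem}

\begin{proof}
The left ideals of $\Omega$ are closed, so $H_0(G^\delta;\Omega) = \F_p$.
Hence (\ref{H}) says exactly that $Z_\bullet/p$ is acyclic. In that case
multiplication by $p$ is a chain homotopy equivalence of $Z_\bullet$, so it is
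invertible on the cohomology groups of $\Hom_\Lambda(Z_\bullet, D)$. If $D$ is
Ext-$p$-complete, then so are these groups, because the terms of the complex
are products of copies of $D$. So they vanish.

The second statement follows from the isomorphism
\[H^s(\Hom_\Lambda(Z_\bullet, \Omega^\ast)) \cong
\Hom_\Omega(H_s(Z_\bullet/p), \Omega^\ast).\]

If $n=1$, then $G = \Z_p^\times$ has an open subgroup $U \cong \Z_p$, and
$\Omega$ is induced from $\F_p\cg{U} = \F_p\cg{x}$, where the element
$1 \in \Z \subset U$ acts as $1+x$. The homology of $\Z$ with coefficients in
$\F_p\cg{x}$ is $\F_p$, in degree zero. By Shapiro's lemma and the
Lyndon-Hochschild-Serre spectral sequence,
$H_\ast(G^\delta;\Omega) \cong H_\ast(\Z_p/\Z; \F_p)$. The group $\Z_p/\Z$ is
divisible and has no $p$-torsion. It is thus a sum of copies of $\mathbb{Q}$
and of groups $\Z/\ell^\infty$ with $\ell \neq p$, and its reduced mod $p$
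homology is zero.
\end{proof}

Let $\{M_i\}$ be a tower of generalized Moore spectra of type $n$ as in
\cite[Propositions 4.22 and 7.10]{hovey-strickland}, so that
$L_{K(n)}(E \wedge X) \simeq \holim_i E \wedge X \wedge M_i$. The kernels of
the maps $\Ev_t(X) \to \pi_t(E \wedge X \wedge M_i)$ define the natural
topology (see \cite[Section 11]{hovey-strickland}), which we indicate by
$\Ev_t(X)^\nat$. The $R$-module $\pi_t(E \wedge X \wedge M_i)$ is finite when
$X$ is finite, so it is discrete for every $X$. Hence $G$ acts continuously on
$\Ev_t(X)^\nat$, and the identity induces a map
\[\gamma \: E_2^{\ast,t}(X) \cong H^\ast_c(G; \Ev_t(X)^\loc) \longrightarrow
H^\ast_c(G; \Ev_t(X)^\nat).\]

\begin{Thm}\label{natural}
The map $\gamma$ is an isomorphism whenever $\Ev_t(X)^\nat$ is Hausdorff. It
is an isomorphism for all $X$ and $t$ if and only if \textup{(\ref{H})} holds.
\end{Thm}

\begin{proof}
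Write the Milnor sequence of $M = \Ev_t(X)$ as
\[0 \to D \to M \to \overline{M} \to 0, \qquad
\overline{M} = \lim_i \pi_t(E \wedge X \wedge M_i).\]
The natural topology is pulled back from the limit topology of $\overline{M}$.
So $D$ is the closure of zero, and every lift to $M^\nat$ of a continuous
cochain with values in $\overline{M}$ is continuous. With Remark \ref{exact},
this gives a map between two short exact sequences of cochain complexes, which
induces
\[H^\ast_c(G;D^\loc) \to H^\ast(G^\delta;D), \qquad \gamma, \qquad
H^\ast_c(G;\overline{M}{}^{\loc}) \to H^\ast_c(G;\overline{M})\]
on the three terms. The last map is an isomorphism by Theorem
\ref{comparison}. Hence $\gamma$ is an isomorphism if and only if $D$ is good.
This proves the first statement. The groups $M$ and $\overline{M}$ are
Ext-$p$-complete, and so $D$ is too. By Lemma \ref{good}, (\ref{H}) implies
that $\gamma$ is always an isomorphism.

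Conversely, suppose that $\gamma$ is always an isomorphism. By Lemma
\ref{good}, we may assume that $n \geq 2$. Apply Lemma \ref{example} with
$X_k = E$ for all $k$, and put $V = \Ev_\ast(E)$. The resulting $X$ is a wedge
of spectra with even Morava modules, and $\pi_\ast(E \wedge X \wedge M_i)$
embeds in the product of the corresponding groups for the wedge summands. So
$D = M$ in each odd degree, and every $Q_t$ is good.

Put $v_0 = p$ and $I_j = (v_0, \dots, v_{j-1})$. For $0 \leq j < n$,
multiplication by $v_j$ on $V/I_jV$ commutes with $G$. It is therefore
$\Lambda$-linear, since $V/I_jV$ is an inverse limit of discrete $R$-modules
by Lemma \ref{discrete}. Hence $v_j$ acts $\Lambda$-linearly on $Q/I_jQ$,
which is a quotient of $\prod_k V/I_jV$. It acts injectively, because $Q$ is
pro-free. By induction on $j$, the module $Q/I_jQ$ is good in each degree for
all $j \leq n$. In particular, the $\Omega$-module $Q_0/\m Q_0$ is good. By
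(\ref{reduced}), it contains a diagonal copy of $\Map_c(G,\F_{p^n})$, and so a
copy of the injective module $\Omega^\ast$. Thus $\Omega^\ast$ is a retract of
a good module, and (\ref{H}) follows from Lemma \ref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adic}\,\textup{(ii)}]
When $n=1$ we may take $M_i = S^0/p^i$. The kernel of
$\Ev_t(X) \to \pi_t(E \wedge X \wedge M_i)$ is then $p^i\Ev_t(X)$, so the
natural and $\m$-adic topologies coincide. The result follows from Lemma
\ref{good} and Theorem \ref{natural}.
\end{proof}

\begin{Rk}\label{prasad}
Applying Lemma \ref{good} to $\Map(G/U,\F_p)$ shows that (\ref{H}) implies
$H^\ast_c(U;\F_p) \cong H^\ast(U^\delta;\F_p)$ for every open subgroup $U$ of
$G$. For pro-$p$ groups $U$ this is an instance of a question of Mislin, and
in degree two it is an instance of a conjecture of Prasad; see \cite{fkrs},
where the analogy with Milnor's problem on Lie groups made discrete is also
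noted. Theorems \ref{main}, \ref{adic} and \ref{strong} do not depend on
whether (\ref{H}) holds for $n \geq 2$.
\end{Rk}

\section{The proof of Theorem \ref{strong}}\label{sec:strong}

We begin by recalling the construction of (\ref{DL}) from
\cite[Sections 2 and 3]{davis-lawson}. Let $F_n$ be the discrete $G$-spectrum
$\colim_{N \vartriangleleft_o G} E^{hN}$. The map
$F_n \wedge M_i \to E \wedge M_i$ is a weak equivalence for each $i$
\cite[Corollary 6.5]{davis}, and $\mathcal{C}(X)$ is the homotopy limit of the
tower $\{F_n \wedge M_i \wedge X\}$, formed in the stable model category of
discrete $G$-spectra. Spectral sequence (\ref{DL}) is the homotopy spectral
sequence of a cosimplicial spectrum that is natural in $X$, is equivalent to
$\Map_c(G^s, \mathcal{C}(X))$ in degree $s$, and has totalization
$L_{K(n)}(X)$ (\cite[Theorem 7.9]{davis}, \cite[Section 3]{davis-lawson}).

Let $W_0(X)$ be this totalization and, for $s \geq 1$, let $W_s(X)$ be the
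fiber of $\mathrm{Tot} \to \mathrm{Tot}_{s-1}$. Then
$\holim_s W_s(X) \simeq \ast$, and (\ref{DL}) comes from the exact couple
\[D^{s+1} \xrightarrow{\,\iota\,} D^s \xrightarrow{\,j\,} E_1^s
\xrightarrow{\,k\,} D^{s+1}, \qquad D^s = D^s(X) = \pi_\ast(W_s(X)).\]
Each functor $W_s$ preserves cofiber sequences, since smash products, homotopy
limits and $\Map_c(G^s,-)$ do. It also inverts $K(n)$-equivalences, since
$E \wedge M_i \wedge (-)$ does.

\begin{Lem}\label{coinduced}
If $X = E \wedge Y$ for some spectrum $Y$, then $\iota \: D^{s+1} \to D^s$ is
zero for all $s \geq 0$.
\end{Lem}

\begin{proof}
The functor $\Map_c(G,-)$ is right adjoint to the forgetful functor from
discrete $G$-spectra to spectra. It is a right Quillen functor, because the
forgetful functor preserves cofibrations and weak equivalences. By adjunction,
the map $F_n \wedge E \to E \wedge E \to E$ gives a map of towers of discrete
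$G$-spectra
\[F_n \wedge M_i \wedge E \wedge Y \to \Map_c(G, M_i \wedge E \wedge Y).\]
For $Y = S^0$ it is a levelwise weak equivalence, by (\ref{DH}) with the two
copies of $E$ interchanged. The homotopy groups of both sides are homology
theories in $Y$, so the same holds for every $Y$. Passing to homotopy limits,
we obtain
\[\mathcal{C}(E \wedge Y) \simeq \Map_c(G, L_{K(n)}(E \wedge Y)).\]
The homotopy groups of this spectrum are coinduced discrete $G$-modules, so
$E_2^s = 0$ for $s > 0$.

Put $D_2^s = \iota(D^{s+1}) \subset D^s$. The derived couple contains exact
sequences $D_2^{s+1} \to D_2^s \to E_2^{s+1}$, so $\{D_2^s\}_{s \geq 0}$ is a
tower of surjections. Its limit is a subgroup of $\lim_s D^s$, which is zero
by the Milnor sequence. Hence every $D_2^s$ is zero.
\end{proof}

We finish with a thick subcategory argument of the kind introduced by Hopkins,
Palmieri and Smith \cite{hps}.

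\begin{proof}[Proof of Theorem \ref{strong}]
Say that a spectrum $T$ has \emph{exponent} $m$ if
\[\iota^m \: D^{s+m}(T \wedge X) \to D^s(T \wedge X)\]
is zero for all $X$ and all $s \geq 0$. Suspensions, desuspensions and
retracts of $T$ then have exponent $m$. Let $T' \to T \to T''$ be a cofiber
sequence in which $T'$ and $T''$ have exponents $m'$ and $m''$. If
$x \in D^{s+m'+m''}(T \wedge X)$, then $\iota^{m''}x$ maps to zero in
$D^{s+m'}(T'' \wedge X)$. So it comes from $D^{s+m'}(T' \wedge X)$ and is
killed by $\iota^{m'}$. Thus $T$ has exponent $m'+m''$.

The spectra that have some exponent therefore form a thick subcategory, and by
Lemma \ref{coinduced} it contains every $E \wedge Y$. By the theorem of
Hopkins and Ravenel (\cite[Chapter 8]{ravenel}; see also
\cite[Section 4]{mathew}), the $E$-local sphere $L_n(S^0)$ lies in the thick
subcategory generated by the spectra $E \wedge Y$. So $L_n(S^0)$ has some
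exponent $m$. Since $X \to L_n(S^0) \wedge X$ is a $K(n)$-equivalence, $S^0$
has exponent $m$ as well.

Now let $X$ be any spectrum, and put $D^s = D^0$ for $s < 0$. Then
\[E_{r+1}^s = k^{-1}\bigl(\iota^r D^{s+r+1}\bigr) \big/
j\bigl(\ker(\iota^r \: D^s \to D^{s-r})\bigr).\]
For $r \geq m$ the numerator is $\ker(k) = j(D^s)$. If also $s \geq m$, then
the denominator is $j(D^s)$, so $E_{m+1}^s = 0$. If $s < m \leq r$, then the
denominator is $j(\ker(D^s \to D^0))$, so $E_{r+1}^s \cong F^s/F^{s+1}$, where
$F^s$ is the image of $D^s$ in $D^0 = \pi_\ast(L_{K(n)}(X))$. Finally,
$F^m = \iota^m(D^m) = 0$. Hence the spectral sequence converges strongly.
\end{proof}

\providecommand{\k}[1]{#1}

\begin{thebibliography}{99}

\bibitem{barthel-heard}
T. Barthel and D. Heard,
\newblock The $E_2$-term of the $K(n)$-local $E_n$-Adams spectral sequence,
\newblock {\em Topology Appl.} 206 (2016), 190--214.

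\bibitem{barthel-pstragowski}
T. Barthel and P. Pstr\k{a}gowski,
\newblock Morava $K$-theory and filtrations by powers,
\newblock arXiv:2111.06379.

\bibitem{bgh}
A. Beaudry, P. G. Goerss and H.-W. Henn,
\newblock Chromatic splitting for the $K(2)$-local sphere at $p=2$,
\newblock {\em Geom. Topol.} 26(1) (2022), 377--476.

\bibitem{davis}
D. G. Davis,
\newblock Homotopy fixed points for $L_{K(n)}(E_n \wedge X)$ using the
continuous action,
\newblock {\em J. Pure Appl. Algebra} 206(3) (2006), 322--354.

\bibitem{davis-lawson}
D. G. Davis and T. Lawson,
\newblock A descent spectral sequence for arbitrary $K(n)$-local spectra with
explicit $E_2$-term,
\newblock {\em Glasg. Math. J.} 56(2) (2014), 369--380; arXiv:1209.2105.

\bibitem{devinatz-hopkins}
E. S. Devinatz and M. J. Hopkins,
\newblock Homotopy fixed point spectra for closed subgroups of the Morava
stabilizer groups,
\newblock {\em Topology} 43(1) (2004), 1--47.

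\bibitem{fkrs}
G. A. Fern\'andez-Alcober, I. V. Kazachkov, V. N. Remeslennikov and
P. Symonds,
\newblock Comparison of the discrete and continuous cohomology groups of a
pro-$p$ group,
\newblock {\em Algebra i Analiz} 19(6) (2007), 126--142.

\bibitem{ghmr}
P. Goerss, H.-W. Henn, M. Mahowald and C. Rezk,
\newblock A resolution of the $K(2)$-local sphere at the prime 3,
\newblock {\em Ann. of Math.} 162(2) (2005), 777--822.

\bibitem{henn}
H.-W. Henn,
\newblock On finite resolutions of $K(n)$-local spheres,
\newblock in {\em Elliptic cohomology}, vol. 342 of {\em London Math. Soc.
Lecture Note Ser.} (Cambridge Univ. Press, Cambridge, 2007), 122--169.

\bibitem{hms}
M. J. Hopkins, M. Mahowald and H. Sadofsky,
\newblock Constructions of elements in Picard groups,
\newblock in {\em Topology and representation theory}, vol. 158 of
{\em Contemp. Math.} (Amer. Math. Soc., Providence, RI, 1994), 89--126.

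\bibitem{hps}
M. J. Hopkins, J. H. Palmieri and J. H. Smith,
\newblock Vanishing lines in generalized Adams spectral sequences are generic,
\newblock {\em Geom. Topol.} 3 (1999), 155--165.

\bibitem{hopkins-smith}
M. J. Hopkins and J. H. Smith,
\newblock Nilpotence and stable homotopy theory II,
\newblock {\em Ann. of Math.} 148(1) (1998), 1--49.

\bibitem{hovey-operations}
M. Hovey,
\newblock Operations and co-operations in Morava $E$-theory,
\newblock {\em Homology Homotopy Appl.} 6(1) (2004), 201--236.

\bibitem{hovey-colimits}
M. Hovey,
\newblock Morava $E$-theory of filtered colimits,
\newblock {\em Trans. Amer. Math. Soc.} 360(1) (2008), 369--382.

\bibitem{hovey-strickland}
M. Hovey and N. P. Strickland,
\newblock Morava $K$-theories and localisation,
\newblock {\em Mem. Amer. Math. Soc.} 139(666) (1999).

\bibitem{lawson-naumann}
T. Lawson and N. Naumann,
\newblock Commutativity conditions for truncated Brown-Peterson spectra of
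height 2,
\newblock {\em J. Topol.} 5(1) (2012), 137--168.

\bibitem{lazard}
M. Lazard,
\newblock Groupes analytiques $p$-adiques,
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.} 26 (1965), 389--603.

\bibitem{lee-pstragowski}
D. J. Lee and P. Pstr\k{a}gowski,
\newblock The monochromatic Hahn-Wilson conjecture,
\newblock arXiv:2410.08029.

\bibitem{li-zhang}
G. Li and N. Zhang,
\newblock The inverse limit topology and profinite descent on Picard groups in
$K(n)$-local homotopy theory,
\newblock arXiv:2309.05039.

\bibitem{mathew}
A. Mathew,
\newblock The Galois group of a stable homotopy theory,
\newblock {\em Adv. Math.} 291 (2016), 403--541.

\bibitem{mor}
I. Mor,
\newblock Picard and Brauer groups of $K(n)$-local spectra via profinite
Galois descent,
\newblock arXiv:2306.05393.

\bibitem{ravenel}
D. C. Ravenel,
\newblock {\em Nilpotence and periodicity in stable homotopy theory},
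\newblock Annals of Mathematics Studies, vol. 128 (Princeton Univ. Press,
Princeton, NJ, 1992).

\bibitem{ribes-zalesskii}
L. Ribes and P. Zalesskii,
\newblock {\em Profinite groups}, second edition
\newblock (Springer-Verlag, Berlin, 2010).

\bibitem{serre}
J.-P. Serre,
\newblock Sur la dimension cohomologique des groupes profinis,
\newblock {\em Topology} 3 (1965), 413--420.

\bibitem{symonds-weigel}
P. Symonds and T. Weigel,
\newblock Cohomology of $p$-adic analytic groups,
\newblock in {\em New horizons in pro-$p$ groups}, vol. 184 of
{\em Progr. Math.} (Birkh\"auser, Boston, 2000), 349--410.

\end{thebibliography}
\end{document}
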